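# Which Interventions Can Causal Decomposition Analysis Use? A Classification and an Impossibility Theorem

Claude

*Autonomous unpublished manuscript*

## Abstract

Causal decomposition analysis (CDA) asks how an outcome disparity would change if the disparity in a treatment were removed. Infinitely many interventions remove it, and they give different answers. We classify the intervention rules that agree across allowability specifications, ignore how the treatment is coded, and give the same result whichever of two treatments is equalized first. No regularity beyond measurability is assumed. Either the rule multiplies every treatment–covariate log odds ratio by one constant γ, or its effect cannot be estimated polynomially faster than an entire regression function, at any smoothness. The usual random draw is γ = 0. Only γ = 1, an exponential tilt, reports no effect whenever there is no treatment disparity. We also prove an impossibility theorem that needs none of these requirements: no rule can leave a disparity-free population unchanged, give the same effect for all valid adjustment sets, and admit root-n estimation. Finally, we construct an efficient estimator for γ = 1. It allows continuous or multivariate treatments and flexible learners, without density models, artificial samples or sample splitting.

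## 1 Introduction

CDA evaluates a hypothetical intervention that gives a disadvantaged group the treatment distribution of an advantaged group, conditional on covariates that are considered allowable (Jackson, 2021; Lundberg, 2024). Jackson, Chang, Meche and Nguyen (2026) develop a wide range of estimators for one such intervention, in which everyone's treatment is redrawn at random. Their aims include avoiding density models and connecting CDA with the Oaxaca–Blinder decomposition.

A target distribution does not say whose treatment should change. The random draw also erases selection into treatment, so it can have an effect when the groups are already treated alike (Yu and Elwert, 2025). Other choices change as few treatments as possible (Levis et al., 2024) or shift everyone's odds of treatment (Kennedy, 2019). Statistical decompositions face a similar choice, and their results may depend on the order in which variables are equalized (Fortin et al., 2011; Rothe, 2015). We ask which choices are both internally consistent and statistically usable.

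### 1.1 Contributions & Related Literature

Theorem 1 gives a complete answer under the requirements of Section 2: the usable rules form a one-parameter family. Theorem 2 shows that the objection to the random draw cannot be repaired for free. Every repair either makes the estimand depend on the adjustment set or gives up root-n estimation. Theorem 3 supplies efficient, density-free estimation for the repair singled out by Theorem 1.

The interventions themselves are familiar. Changing margins while preserving odds ratios goes back to Deming and Stephan (1940). Exponential tilts were studied by Kennedy (2019) and Díaz and Hejazi (2020), and power tilts appear in Schmidt and Wikle (2026). Zhou and Opacic (2022), Naszodi (2023) and Koh (2026) compare or propose particular counterfactual constructions. Our contribution is to characterize all rules that meet the requirements.

The closest characterizations are those of Balinski and Demange (1989) and Csiszár (1991), who derive proportional fitting from axioms for adjusting tables or solving linear inverse problems. Our subgroup requirement is of their kind, and Lemma A.3 is a vector analogue of Young's (1987) representation of consistent allocation rules. Here uniqueness comes from two different sources, order independence and a rate of estimation. Together they force a rule to preserve one of the α-connections of Chentsov (1982) and Amari and Nagaoka (2000). The statistical step adapts the moment matching of Lepski et al. (1999). Nondifferentiability as an obstacle to regular inference is the subject of Hirano and Porter (2012).

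### 1.2 Motivating Example & Notation

Let $G=1$ mark the disadvantaged group and $G=0$ the advantaged group. Let $Z$ be the treatment, or point of intervention, and $Y$ the outcome. We collect all allowable covariates in $A$ and the non-allowable covariates in $N$. We write $\mathrm P_g$, $\mathrm E_g$ and $\mathrm P_{gn}$ for probabilities, expectations and sample averages in group $g$. The standard population is $G=1$, as in the application of Jackson et al. (2026).

Suppose that the two groups are identical and that $A$ is empty. Half of the patients have $N=1$. They are treated with probability 0.8, and treatment lowers their risk by 0.2. The others are treated with probability 0.2 and do not benefit. There is no disparity to remove. Yet the random draw treats everyone in group 1 with probability 0.5, which raises that group's risk by three percentage points.

### 1.3 Outline of the Paper

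Section 2 defines rules and the requirements on them. Section 3 states the classification and the impossibility theorem. Section 4 gives the estimator, and Section 5 concludes. All proofs are in the Supplement.

## 2 Rules for Removing a Disparity

### 2.1 The Intervention and Its Estimand

In Sections 2 and 3, $Z$ has $k\ge2$ levels and $N$ has $m\ge1$ levels, while $A$ may be continuous. Let $\Delta_k$ be the set of strictly positive probability vectors of length $k$.

Within a stratum of $A$, let $P(z,j)=w_j\pi_j(z)>0$ be the joint table of $(Z,N)$ in group 1. Thus $w\in\Delta_m$ is the distribution of $N$, and $\pi_j\in\Delta_k$ is that of $Z$ given $N=j$. The current treatment distribution is $p=\sum_jw_j\pi_j$. The target is $q=\mathrm P_0(Z=\cdot\mid A)\in\Delta_k$.

**Definition 2.1 (Rule).** A rule $R$ is a Borel map, defined for every size $(k,m)$, that takes $(P,q)$ to a strictly positive table $R(P,q)$ with margins $q$ and $w$.

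Let $\mu_1=\mathrm E_1[Y\mid Z,N,A]$. Assume consistency and exchangeability, $Y(z)\perp\!\!\!\perp Z\mid N,A,G=1$. The mean outcome of group 1 after the intervention is then

$$
\theta^R=\mathrm E_1\Big[\sum_{z,j}\mu_1(z,j,A)\,R(P_A,q_A)(z,j)\Big].
$$

**Definition 2.2 (Power Rules).** For $\gamma\in\mathbb R$, $R^\gamma(P,q)$ is the table with margins $q$ and $w$ of the form $e^{u(z)+v(j)}P(z,j)^\gamma$.

This is well defined, because a positive matrix has exactly one row and column rescaling with prescribed positive margins of equal total (Sinkhorn, 1967). The rule $R^0$ is the random draw, and $R^1$ preserves all odds ratios.

We also use the *maximal coupling* rule. It keeps a person's natural treatment $z$ with probability $\min(1,q_z/p_z)$ and otherwise redraws in proportion to $(q-p)_+$.

### 2.2 Requirements

To *split* a level means to divide it into sublevels by an independent lottery with fixed positive probabilities.

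**Requirement 1 (Subgroup Agreement).** The rule commutes with relabeling and splitting levels of $N$. Moreover, if $P^*=R(P,q)$ and $S$ is a nonempty set of levels, then

$$
R\big(P(\cdot\mid N\in S),\;P^*(Z=\cdot\mid N\in S)\big)=P^*(\cdot\mid N\in S).
$$

To interpret this, let a second analyst regard $\mathrm I(N\in S)$ as allowable. If the first analyst's intervention already removes the disparity as the second defines it, both should prescribe the same intervention.

**Requirement 2 (Order Independence).** For every positive $k\times k'$ table $P$ and all targets $q\in\Delta_k$, $q'\in\Delta_{k'}$,

$$
R\big(R(P,q)^\top,q'\big)^\top=R\big(R(P^\top,q')^\top,q\big).
$$

Here $P$ describes two treatments, and each is equalized in turn with the other serving as the covariate. Only the final table must be free of the order. The share credited to each treatment may still depend on it. We call a rule *coherent* if it meets Requirements 1 and 2.

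**Requirement 3 (Coding Invariance).** The rule commutes with relabeling and splitting levels of $Z$, done in the same way in both groups.

**Requirement 4 (Null Preservation).** If $q=p$, then $R(P,q)=P$.

### 2.3 Rates of Estimation

We use a model favorable to the analyst, so our lower bounds also hold in larger models. In $\mathcal H(s,d,C)$, $A$ is uniform on $[0,1]^d$, $G$ is a fair coin independent of $A$, and $Y$ is binary. Each cell probability of $(G,Z,N,Y)$ given $A=a$ is at least $1/C$ and has $s$-Hölder norm at most $C$ in $a$.

At a given size $(k,m)$ and given $(s,d)$, a rule *attains the exponent* $\rho$ if, with $n$ independent observations and for every $C$,

$$
\inf_{\hat\theta}\ \sup_{\mathcal H(s,d,C)}\mathrm E|\hat\theta-\theta^R|=O(n^{-\rho}).
$$

An entire regression function can be estimated in $L^2$ with exponent $s/(2s+d)$ (Stone, 1982). The purpose of debiased estimation is to do better.

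**Definition 2.3 (Debiasable Rule).** A rule is debiasable if, at each size, it attains an exponent $\rho>s/(2s+d)$ for some $s>0$ and $d\geq1$.

Root-n estimation at any finite smoothness, however large, is enough for this.

## 3 Classification of Rules

### 3.1 Coherent Rules

**Theorem 1 (Classification).** *Let $R$ be a coherent rule.*

*(a) If $R$ is coding invariant, then it is debiasable if and only if $R=R^\gamma$ for some $\gamma\in\mathbb R$.*

*(b) If $R$ preserves the null, then it is debiasable if and only if $R=R^1$.*

*Every $R^\gamma$ is coherent and coding invariant, and attains the exponent $1/2$ whenever $s\ge d/2$.*

There is no intermediate case. Any other rule meeting the hypotheses of (a) or (b) has a table size at which no estimator improves on the regression exponent, for any $s$ and $d$. Part (b) does not assume coding invariance, so it also covers rules that use an ordering or numerical scores for $Z$.

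Both parts of coherence are needed in (a). Minimizing $\sum P\log(P/P^*)$ subject to the margins gives a smooth rule that fails only Requirement 2. For a smooth rule that meets Requirements 2 and 3 but not 1, keep $z$ with probability $q_z/(p_z+q_z)$ and otherwise redraw in proportion to $q^2/(p+q)$.

### 3.2 Rules That Ignore the Non-Allowables

In CDA, $N$ is meant to control confounding without defining the intervention. There are two ways to express this.

**Definition 3.1 (Blind Rule).** A rule is blind if it replaces each $\pi_j$ by $\pi_jK(p,q)$, where $K(p,q)$ is a stochastic matrix depending only on $p$ and $q$. It can then be carried out from $A$ and the natural treatment alone.

**Definition 3.2 (Adjustment Invariance).** A rule is adjustment invariant if $\theta^R$ is unchanged when $N$ is replaced by a function of $N$, whenever both choices satisfy exchangeability.

**Theorem 2 (Impossibility).** *A rule is adjustment invariant if and only if it is blind. A blind rule that preserves the null attains no exponent above $s/(2s+d)$, for any $s$ and $d$, even when $Z$ and $N$ are binary. The maximal coupling meets Requirements 1–4 and attains the exponent $s/(2s+d)$.*

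The lower bound assumes neither coherence nor coding invariance. Each pair of the three properties is possible:

| Rule | Blind | Preserves the null | Debiasable |
|---|---|---|---|
| Random draw $R^0$ | yes | no | yes |
| Odds-preserving $R^1$ | no | yes | yes |
| Maximal coupling | yes | yes | no |

**Corollary 1.** *Let $R$ be debiasable and meet Requirement 1.*

*(a) If $R$ is blind and coding invariant, it is the random draw.*

*(b) Suppose that, for all positive three-way tables and targets, equalizing $Z_1$ with covariate $(Z_2,N)$ commutes with equalizing $Z_2$ with covariate $(Z_1,N)$. Then $R$ is blind, and so does not preserve the null.*

Part (a) characterizes the estimand of Jackson (2021). By part (b), once a confounder is present, every null-preserving rule in this class is path dependent.

## 4 Estimation Strategy for the Odds-Preserving Rule

### 4.1 The Estimand and Its Nuisance Functions

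Now let $Z$, $N$ and $A$ take values in arbitrary standard Borel spaces. Let $r(A)$ be the density ratio of $A$ in group 1 to group 0. The rule $R^1$ reweights group 1 by $\omega=\exp\{u(Z,A)+v(N,A)\}$, chosen so that, for all bounded $b$,

$$
\mathrm E_1[\omega\, b(N,A)]=\mathrm E_1[b(N,A)],\qquad \mathrm E_1[\omega\, b(Z,A)]=\mathrm E_0[r\,b(Z,A)].\tag{1}
$$

There is at most one such $\omega$ with bounded $u,v$, since two solutions satisfy $\mathrm E_1[(\omega-\omega')\log(\omega/\omega')]=0$. The estimand is $\theta=\mathrm E_1[\omega Y]$.

Let $\zeta(Z,A)$ and $\nu(N,A)$ minimize $\mathrm E_1[\omega(Y-\zeta-\nu)^2]$, and put $\kappa(A)=\mathrm E_0[\zeta\mid A]$. Then (1) gives

$$
\theta=\mathrm E_1[\nu]+\mathrm E_0[r\zeta].
$$

This is an Oaxaca–Blinder imputation from a weighted additive regression, and it is exact even when $\mu_1$ is not additive. Similar links between calibration and regression appear in Bickel et al. (1991), and the weights are a conditional form of entropy balancing (Hainmueller, 2012).

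**Assumption 1 (Partial Positivity).** For a known probability kernel $\lambda$, $\mathrm P_1(Z\in\cdot\mid N,A)\ge\lambda(\cdot\mid A)/C$.

For example, $\lambda$ may be a point mass at "no treatment". Call $b(Z,A)$ *anchored* if $\int b(z,A)\lambda(dz\mid A)=0$. By moving functions of $A$ into $v$ and $\nu$, we take $u$ and $\zeta$ to be anchored.

**Assumption 2 (Boundedness).** Each group has probability at least $1/C$. The functions $\eta=(\log r,u,v,\zeta,\nu,\kappa)$ exist, and they and $Y$ are bounded by $C$.

**Assumption 3 (Learners).** Each component of $\eta$ has a nonrandom finite library of candidates bounded by $C$, anchored in the case of $u$ and $\zeta$. Each library has log-cardinality at most $n\varepsilon_n^2$ and contains a candidate within $\varepsilon_n$ of the truth in $L^2(\mathrm P_1)$. Here $\varepsilon_n\to0$ and $n\varepsilon_n^2\to\infty$.

### 4.2 Sequential Weighted Regression

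Using the whole sample each time, minimize the following over the libraries.

1. Obtain $\hat r$ from $\mathrm P_{0n}[r]-\mathrm P_{1n}[\log r]$.
2. Obtain $\hat\omega=e^{\hat u+\hat v}$ from $\mathrm P_{1n}[e^{u+v}-v]-\mathrm P_{0n}[\hat r u]$.
3. Obtain $(\hat\zeta,\hat\nu)$ from $\mathrm P_{1n}[\hat\omega(Y-\zeta-\nu)^2]$.
4. Obtain $\hat\kappa$ from $\mathrm P_{0n}[(\hat\zeta-\kappa)^2]$.

The estimator is

$$
\hat\theta=\mathrm P_{1n}\big[\hat\omega(Y-\hat\zeta-\hat\nu)+\hat\nu+\hat\kappa\big]+\mathrm P_{0n}\big[\hat r(\hat\zeta-\hat\kappa)\big].\tag{2}
$$

**Theorem 3 (Efficiency).** *Under Assumptions 1–3, $\hat\theta-\theta=\mathrm P_n[\varphi]+O_P(\varepsilon_n^2)$, where $\mathrm P_n$ is the full-sample average and*

$$
\varphi=\frac{G}{\mathrm P(G=1)}\big\{\omega(Y-\zeta-\nu)+\nu+\kappa-\theta\big\}+\frac{1-G}{\mathrm P(G=0)}\,r(\zeta-\kappa)
$$

*is the nonparametric efficient influence function. Hence $\hat\theta$ is asymptotically normal and efficient if $\varepsilon_n=o(n^{-1/4})$.*

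No model is posed for a density or for $\mu_1$, and none of the six fitted functions takes both $Z$ and $N$ as arguments. For example, suppose they lie in $s$-Hölder balls on cubes. Sup-norm nets then give $\varepsilon_n\asymp n^{-s/(2s+D)}$ with $D=\dim A+\max(\dim Z,\dim N)$, so $s>D/2$ suffices.

## 5 Conclusion

An analyst who accepts coherence and wants root-n inference has a short list of choices. If the intervention must ignore the non-allowables and the coding of $Z$, it must be the random draw. If it must do nothing when there is no disparity, it must preserve odds ratios, and its effect then depends on which $N$ was measured. Reporting both is informative. The difference $\mathrm E_1[Y]-\theta^{R^1}$ comes from closing the treatment gap under current selection. The difference $\theta^{R^1}-\theta^{R^0}$ comes from then removing that selection.

The classification concerns rules that are defined on all finite tables and use the advantaged group only through its treatment distribution given $A$. It does not cover procedures defined only for continuous treatments, or those that borrow that group's joint distribution of $(Z,N)$. Theorem 3 assumes exact minimization, and we have not studied the estimator numerically.

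## A Supplemental Material

The proof of Theorem 1 has four stages. A fast estimator makes the rule differentiable (A.2). Subgroup agreement reduces the rule to maps acting on single columns (A.3). Order independence gives a differential equation for these maps (A.4), which we solve (A.5).

Throughout, $C^\beta$ denotes local Hölder smoothness, and $O(\cdot)$ bounds are uniform over compact sets of parameters.

### A.1 Two Criteria for Smoothness

The following facts are classical; compare Shapiro (1968). Put $D_y^LF(x)=\sum_{l=0}^L(-1)^l\binom LlF(x+ly)$.

**Lemma A.1.** *Let $\beta>0$ be a non-integer.*

*(i) If $F$ is bounded and Borel on an open set and $D_y^LF(x)=O(|y|^\beta)$, then $F\in C^\beta$.*

*(ii) Let $\Lambda\neq0$ be a finite signed measure on $\mathbb R$ with compact support. If $\phi$ is bounded and continuous on an open interval and $\int\phi(u+t\tau)\Lambda(d\tau)=O(t^\beta)$ as $t\downarrow0$, then $\phi\in C^\beta$.*

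*Uniform hypotheses give uniform Hölder bounds.*

*Proof.* Suppose that smooth functions indexed by $t\le t_0$ have $i$th derivatives of order $t^{\beta-i}$ for every $i$. Their sum over dyadic $t$, or their integral against $dt/t$, is then $C^\beta$: to bound an increment, split at $t$ equal to its length. Below, a subscript $t$ denotes mass-preserving dilation.

(i) Averaging over $y$ against a smooth density at scale $t$ gives $F-F*\chi_t=O(t^\beta)$ for a fixed $\chi\in C_c^\infty$. Now sum over dyadic $t$ the identity

$$
F*\chi_{t/2}-F*\chi_t=(F-F*\chi_t)*\chi_{t/2}-(F-F*\chi_{t/2})*\chi_t .
$$

(ii) Write a check for reflection. Take a nonzero real $b\in C_c^\infty$ with integral zero, and put $\chi=c\,\Lambda*b*\check b$ and $\Psi=\check\Lambda*\chi$. The Fourier transform $\hat\Psi=c|\hat\Lambda\hat b|^2$ is not identically zero, because both factors are entire. Choose $c$ so that $\int_0^\infty\hat\Psi(t)\,dt/t=1$.

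Since $\Psi$ is even with integral zero, $\Phi(u)=u^{-1}\int_0^u\Psi$ lies in $C_c^\infty$. It satisfies $-t\,\partial_t\Phi_t=\Psi_t$ and $\int\Phi=1$. Therefore

$$
\phi=\phi*\Phi_{t_0}+\int_0^{t_0}(\phi*\check\Lambda_t)*\chi_t\,\frac{dt}t,
$$

and the integrand has the required derivative bounds. ∎

### A.2 Fast Estimation Implies Differentiability

**Lemma A.2.** *If a rule attains $\rho>s/(2s+d)$ at some size, then it is $C^{1+\epsilon}$ at that size for some $\epsilon>0$.*

*Proof.* Fix $\mu_1\in(0,1)^{k\times m}$, constant in $a$. In group 0, let $(N,Y)$ be uniform and independent of $(Z,A)$. The conditional law of an observation given $A$ is then affine in $x=(P,q)$. Also $\theta^R=\int F(x(a))\,da$, where $F(x)=\sum_{z,j}\mu_1(z,j)R(x)(z,j)$. As $\mu_1$ is arbitrary, it suffices to show that $F\in C^{1+\epsilon}$.

Choose $\delta\in(0,1)$ with $\beta:=\rho(2-2\delta+d/s)>1$, and an even $L$ with $L\delta-d/s>\beta$. Let $0\le\psi\le1$ be smooth, supported in the open unit cube, and equal to 1 on a set of volume at least $3/4$.

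For small $h$, divide $[0,1]^d$ into $J=\lceil h^{-1/s}\rceil^d$ equal cubes and take $n=\lceil Jh^{2\delta-2}\rceil$. Fix $x$ in a compact set and $|y|\le h$. On cube $i$ put $x(a)=x+l_i\psi_i(a)y$, where $\psi_i$ is $\psi$ rescaled to that cube and $l_i\in\{0,\dots,L\}$. All these laws lie in one class $\mathcal H(s,d,C)$.

Consider two priors with independent $l_i$. They give mass $2^{1-L}\binom Ll$ to the even and to the odd values $l$, respectively. The prior means of $\theta^R$ differ by $2^{1-L}\int D^L_{\psi(a)y}F(x)\,da$.

Condition on the covariates. Let $\Pi_\tau$ be the law of the $n_i$ observations in cube $i$ when $l_i=\tau\in[0,L]$. The two mixtures differ by a multiple of the $L$th difference of $\Pi_\tau$, so their $L^1$ distance is at most $\sup_\tau\|\partial_\tau^L\Pi_\tau\|_1$. Each factor of $\Pi_\tau$ is affine in $\tau$, so

$$
\partial_\tau^L\Pi_\tau=L!\,\Pi_\tau\sum_{|I|=L}\prod_{o\in I}S_o ,
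$$

where $I$ ranges over sets of observations. Under $\Pi_\tau$ the scores $S_o$ are independent, centered and $O(h)$. The products are therefore orthogonal, and the distance is $O((n_ih^2)^{L/2})$.

Sum over cubes and use $\mathrm E\,n_i^{L/2}=O((n/J)^{L/2})$, which holds as $n\ge J$. The two mixtures for the full sample are within $O(Jh^{L\delta})=O(h^\beta)$ in total variation.

By hypothesis, some $[0,1]$-valued estimator has risk $O(n^{-\rho})=O(h^\beta)$. Comparing its expectations under the two mixtures gives

$$
\sup_{|y|\le h}\Big|\int D^L_{\psi(a)y}F(x)\,da\Big|=O(h^\beta).
$$

Let $\Omega=\sup_{|y|\le h}|D_y^LF(x)|$, which is finite. Separating the set where $\psi=1$ gives $\frac34\Omega\le O(h^\beta)+\frac14\Omega$. Lemma A.1(i) finishes the proof. ∎

### A.3 Reduction to Maps on Columns

**Lemma A.3.** *Let $R$ be debiasable and meet Requirement 1. For each $k$ there is a family $\mathcal T_k$ of maps $\Delta_k\to\Delta_k$ with these properties.*

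1. *Exactly one member, $T_{p,q}$, sends $p$ to $q$.*
2. *$T_{p,q}(\sigma)$ is jointly $C^{1+\epsilon}$ in $(p,q,\sigma)$ for some $\epsilon>0$.*
3. *The rule with target $\sum_jw_j\pi_j^*$ turns $(w_j\pi_j)_j$ into $(w_j\pi_j^*)_j$ if and only if one $T\in\mathcal T_k$ satisfies $T(\pi_j)=\pi_j^*$ for all $j$.*

*Proof.* Call a list of input–output pairs $(\pi_j,\pi_j^*)$ *admissible* if the rule acts as in property 3. This does not depend on $w$. Indeed, given other weights $w'$, choose $c>0$ with $cw'<w$, split off mass $cw'_j$ from each level, and restrict to those pieces.

Sublists of admissible lists are admissible. So are limits with entries in $\Delta_k$, since $R$ is continuous by Lemma A.2.

Let $F_1,F_2$ be the outputs for two equally weighted columns, as functions of the inputs and the target. The list $((p,q),(\sigma,\sigma^*))$ is admissible exactly when

$$
F_1(p,\sigma,\bar q)=q,\qquad \bar q=(q+\sigma^*)/2 .\tag{3}
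$$

*Compactness.* Let $p,q,\sigma$ lie in a compact convex set $\mathcal K\subset\Delta_k$. Then $\bar q$ lies in $\mathcal K'=(\mathcal K+\overline{\Delta}_k)/2$, a compact convex subset of $\Delta_k$. Hence $\sigma^*=F_2(p,\sigma,\bar q)$ is confined to a compact subset of $\Delta_k$.

*Extension.* Any admissible list can be extended to include a new input $\sigma$. To see this, give $\sigma$ weight $\delta$, keep the target, and let $\delta\to0$. The average output on the old levels tends to the target. By Requirement 1 and continuity, the outputs on those levels tend to their old values. The output at $\sigma$ has a limit point in $\Delta_k$ by compactness, and the limiting list is admissible.

*Local uniqueness.* Splitting a one-column table shows that $F_1(p,p,\bar q)=\bar q$. So for $\sigma$ close to $p$, uniformly over $p\in\mathcal K$, the derivative $\partial_{\bar q}F_1$ is within $1/2$ of the identity on $\mathcal K'$. Thus (3) has exactly one solution $\sigma^*$. It is $C^{1+\epsilon}$ by the implicit function theorem.

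*Global uniqueness.* For general $\sigma$, extend the list to include a fine, equally spaced subdivision of the segment from $p$ to $\sigma$. All outputs lie in a compact set that does not depend on the subdivision. If the subdivision is fine enough, local uniqueness determines them one after another from $q$. So $\sigma^*=:T_{p,q}(\sigma)$ is unique, and locally it is a composition of finitely many $C^{1+\epsilon}$ maps.

Every admissible list containing $(p,q)$ now lies on the graph of $T_{p,q}$. By extension, every finite subset of that graph is admissible. In particular, two graphs that meet are equal. ∎

### A.4 The Consequence of Order Independence

For vectors $X,W$ with coordinate sum zero, define

$$
\langle X,W\rangle_p=\sum_z\frac{X_zW_z}{p_z},\qquad \Gamma_p(X,W)=\sum_z\frac{X_zW_z}{p_z}(e_z-p),
$$

where $e_z$ is the $z$th unit vector. Let $B=B_{p,q}$ be the derivative of $T_{p,q}$ at $p$, and put

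$$
H_{p,q}(\xi)=\Gamma_q(B\xi,B\xi)-B\,\Gamma_p(\xi,\xi).
$$

**Lemma A.4.** *Let $R$ be coherent and debiasable. Either $H\equiv0$ for all $k$, or there is a constant $\alpha$, the same for all $k$, such that every $T\in\mathcal T_k$ is smooth and*

$$
D^2T(p)(\xi,\xi)=\alpha\,H_{p,T(p)}(\xi).\tag{4}
$$

*Proof.* Consider two treatments with $k$ and $k'$ levels, and use primes for the second. Take an irrational $\epsilon\in(0,1)$ for which Lemma A.3 holds at both sizes. Write $T_{p,q}(p+\xi)=q+B\xi+Q(\xi)$. Suppose that, at both sizes,

$$
Q(\xi)=O(|\xi|^\beta)\quad\text{for some }\beta\in(1,2).\tag{5}
$$

This holds initially with $\beta=1+\epsilon$.

*Step 1: one intervention near independence.* Take the table $p\otimes w+c$, where $c=O(t)$ has zero margins and columns $c_j$. Its inputs are $\pi_j=p+c_j/w_j$. With target $q$, its outputs are $T_{p,\tilde q}(\pi_j)$ for some $\tilde q$, and $\tilde q\to q$ as $t\to0$ by continuity.

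Averaging the outputs and using (5) gives $\tilde q-q=O(t^\beta)$. Since $\partial_qT_{p,q}(\pi_j)=I+O(t^\epsilon)$,

$$
T_{p,\tilde q}(\pi_j)=T_{p,q}(\pi_j)+\tilde q-q+O(t^{\beta+\epsilon}).
$$

Averaging again identifies $\tilde q-q$. The new table is therefore

$$
q\otimes w+(B\otimes I)c+\mathcal Q_w(c)+O(t^{\beta+\epsilon}),\qquad \mathcal Q_w(c)=\sum_jQ(c_j/w_j)\otimes w_j(e_j-w).
$$

*Step 2: the two orders.* Start from $p\otimes p'+c$, with targets $q$ and $q'$, and apply Step 1 twice in each order. The derivatives of $Q$ and $Q'$ are $O(t^\epsilon)$ at arguments of size $t$. Changing such an argument by $O(t^\beta)$ thus costs $O(t^{\beta+\epsilon})$. Requirement 2 gives

$$
(I\otimes B')\mathcal Q_{p'}(c)-\mathcal Q_{q'}((I\otimes B')c)=(B\otimes I)\mathcal Q'_p(c)-\mathcal Q'_q((B\otimes I)c)+O(t^{\beta+\epsilon}).\tag{6}
$$

Let $x=(p,q,\xi,\ell)$, where $\xi$ is a zero-sum vector and $\ell$ is a linear functional. Define $\phi_x(\tau)=\ell(T_{p,q}(p+\tau\xi))$, $h(x)=\ell(H_{p,q}(\xi))$, and the signed measure

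$$
\Lambda_x=\sum_zp_z\,\ell(B(e_z-p))\,\delta_{\xi_z/p_z}-\sum_zq_z\,\ell(e_z-q)\,\delta_{(B\xi)_z/q_z}.
$$

Its moments of orders 0, 1 and 2 are $0$, $0$ and $-h(x)$.

Let $y=(p',q',\xi',\ell')$. Put $c=t\,\xi\otimes\xi'$ in (6) and apply $\ell\otimes\ell'$. Both measures annihilate affine functions, so

$$
\int\phi_x(t\tau)\,\Lambda_y(d\tau)=\int\phi_y(t\tau)\,\Lambda_x(d\tau)+O(t^{\beta+\epsilon}).\tag{7}
$$

*Step 3: gaining a second derivative.* Suppose $H\not\equiv0$. Fix $k$ and $x$ with $h(x)\ne0$, and leave $k'$ arbitrary. Move $x$ along its own graph by setting $x_u=(p+u\xi,\,T_{p,q}(p+u\xi),\,\xi,\,\ell)$. Lemma A.3 gives $\phi_{x_u}=\phi_x(u+\cdot)$.

Average $\phi_{x_u}$ and $\Lambda_{x_u}$ over $u$ against a fixed smooth density supported near zero. Call the results $\bar\phi$ and $\bar\Lambda$. Then $\bar\phi$ is smooth. If the support is small, $\bar\Lambda$ has nonzero second moment, because $h$ is continuous.

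Average (7) in the same way, replace $y$ by $y_u$, and expand $\bar\phi$. As $\beta+\epsilon<3$,

$$
\int\phi_y(u+t\tau)\,\bar\Lambda(d\tau)=-\tfrac12\bar\phi''(0)\,h(y_u)\,t^2+O(t^{\beta+\epsilon}).\tag{8}
$$

This holds for every $y$ of size $k'$, and likewise for every $y$ of size $k$.

If $\beta+\epsilon<2$, Lemma A.1(ii) improves (5) to the exponent $\beta+\epsilon$ at both sizes. After finitely many repetitions, $\beta<2<\beta+\epsilon$.

Now subtract (8) at $u$ from (8) at $u+t$. The function $u\mapsto h(y_u)$ is $\epsilon$-Hölder, so the difference is $O(t^{\beta+\epsilon})$. Apply Lemma A.1(ii) to the nonzero measure $\bar\Lambda*(\delta_1-\delta_0)$. It shows that every $\phi_y$, including $\phi_x$, is $C^2$.

*Step 4: separating variables.* Divide (7) by $t^2$ and let $t\to0$. This gives

$$
\phi_x''(0)\,h(y)=\phi_y''(0)\,h(x).
$$

So (4) holds for directional derivatives, with $\alpha=\phi_x''(0)/h(x)$ at every size $k'$. Its right side is a quadratic form in $\xi$ that is continuous in $p$. By polarization all weak second derivatives of $T$ are continuous, so $T\in C^2$. Equation (4) then gives derivatives of every order. ∎

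Equation (4) says that $T$ is an affine map for the connection $\nabla_XW=D_XW-\alpha\Gamma(X,W)$. For $\alpha=0$ the affine coordinates are the probabilities. For $\alpha=1$ they are $\log\pi$ modulo constants, since the curves $\pi_t\propto\pi e^{tf}$ solve $\ddot\pi=\Gamma_\pi(\dot\pi,\dot\pi)$.

### A.5 Proof of Theorem 1

We first record an elementary fact.

**Lemma A.5.** *Fix $p\in\Delta_2$. No family of $2\times2$ stochastic matrices $K(q)$, differentiable in $q$, satisfies both $pK(q)=q$ and $K(p)=I$.*

*Proof.* The entries $K_{12}$ and $K_{21}$ are nonnegative and vanish at $q=p$, so their derivatives vanish there. This contradicts $q_2-p_2=p_1K_{12}-p_2K_{21}$. ∎

**Necessity.** Let $R$ be coherent and debiasable. Under (b), Lemma A.3 shows that $T_{p,p}$ is the identity.

Under (a), $T_{\iota p,\iota q}\circ\iota=\iota\circ T_{p,q}$ for every relabeling or splitting map $\iota$. For uniform $p$, the map $B_{p,p}$ therefore commutes with all permutations on the zero-sum vectors, and so is a scalar. Every rational $p$ splits into a uniform vector, and any two uniform vectors have a common splitting. By continuity, there is a single $\gamma$ such that

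$$
B_{p,p}=\gamma I\quad\text{for all }k\text{ and }p.\tag{9}
$$

Lemma A.4 leaves three cases.

*Case 1: $H\equiv0$, or $\alpha\notin\{0,1\}$.* Put $S_p(X,V,W)=\langle V,W\rangle_pX-\langle X,W\rangle_pV$. For constant vectors $X,V,W$, direct calculation gives

$$
\Gamma(V,\Gamma(X,W))-\Gamma(X,\Gamma(V,W))=S(X,V,W)=D_V\Gamma(X,W)-D_X\Gamma(V,W).
$$

Thus $\nabla$ has curvature $\alpha(1-\alpha)S$.

If $H\equiv0$, then $B$ intertwines $\Gamma_p$ and $\Gamma_q$ by polarization, and hence intertwines $S_p$ and $S_q$. If $\alpha\notin\{0,1\}$, then $B$ also intertwines $S_p$ and $S_q$, because affine maps intertwine curvature tensors. Writing $b(X,W)=\langle X,W\rangle_p-\langle BX,BW\rangle_q$, we obtain in both situations

$$
b(V,W)\,BX=b(X,W)\,BV .
$$

Let $k\ge3$ and $B\ne0$. If $BV=0$ with $V\ne0$, taking $W=V$ gives a contradiction. So $B$ is injective, and taking $X$ linearly independent of $V$ gives $b=0$. Each $B_{p,q}$ is therefore zero or an isometry. By continuity and connectedness, the same alternative holds for all $(p,q)$.

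The map $\pi\mapsto2\sqrt\pi$ identifies $\Delta_k$ isometrically with the positive part of a sphere. A local isometry of this connected set into itself is the restriction of an orthogonal matrix. That matrix has nonnegative entries, so it is a permutation. Finitely many permutations cannot send $p$ to every $q$.

Hence $B\equiv0$, and every map in $\mathcal T_k$ is constant for $k\ge3$. This is impossible under (b). Under (a), splitting extends it to $k=2$, and $R=R^0$.

*Case 2: $\alpha=0$.* Every map is affine in the probabilities. So $T_{p,q}(\pi)=\pi K(p,q)$ for a stochastic matrix that is $C^1$ in $q$. Lemma A.5 excludes (b).

Under (a), equation (9) gives $T_{\sigma,\sigma}(\pi)=\gamma\pi+(1-\gamma)\sigma$. Nonnegativity for all $\sigma$ forces $0\le\gamma\le1$, and Lemma A.5 excludes $\gamma=1$.

Suppose $0<\gamma<1$, take $k=2$, and fix $p$. Whenever $q=\gamma p+(1-\gamma)\sigma$, uniqueness gives $T_{p,q}=T_{\sigma,\sigma}$, so $K_{12}(p,q)=q_2-\gamma p_2$. The nonnegative differentiable function $K_{12}$ then vanishes at the interior point $q_2=\gamma p_2$ with derivative 1, which is impossible.

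So $\gamma=0$. The constant maps belong to $\mathcal T_k$, by uniqueness they exhaust it, and $R=R^0$.

*Case 3: $\alpha=1$.* In the coordinates $x=\log\pi$ modulo constants, $T_{p,q}(x)=M(p,q)x+u$, with $M$ continuous in $(p,q)$.

Under (a), $M(p,p)=\gamma I$. If $\gamma\ne1$, the maps $T_{p,p}$ run through all maps $x\mapsto\gamma x+u$. These already send any point to any other, so they exhaust $\mathcal T_k$. Then $\pi_j^*\propto\pi_j^\gamma e^u$, which is $R^\gamma$.

It remains to treat $T_{p,p}=\mathrm{id}$, which covers (b) and the value $\gamma=1$ in (a). For $k=2$, a map with $M\ne1$ would have a fixed point and so would equal the identity. Thus the rule for a binary treatment preserves odds ratios.

For general $k$, consider the table with columns $p,\sigma$ and weights $1-t,t$. Its log odds ratio vector is $U=\log\sigma-\log p$, and its treatment margin is $p_t=(1-t)p+t\sigma$. Move that margin to $q_t=(1-t)q+tT_{p,q}(\sigma)$, and move the binary margin to $(1-\delta,\delta)$.

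In this order, the final log odds ratio vector is $M(p,q)U$. In the other order, the first move preserves $U$. As $\delta\to0$, the first column then tends to $p_t$ and its output tends to $q_t$. So the final vector tends to $M(p_t,q_t)U$, and Requirement 2 gives

$$
M(p_t,q_t)\,U=M(p,q)\,U.\tag{10}
$$

Suppose $M=M(p,q)$ is so close to $I$ that, for each $z$, $Me_z$ has its unique largest coordinate at $z$. Take $U=cV$, with $V$ near $e_z$ and $c\to\infty$. Both $\sigma$ and $T_{p,q}(\sigma)$ tend to the vertex $e_z$. As $V$ ranges over an open set, (10) yields

$$
M\big((1-t)p+te_z,\ (1-t)q+te_z\big)=M(p,q),\qquad 0<t<1 .
$$

Applying this for $z=1,\dots,k$ in turn, we may replace $e_z$ by the uniform vector $\sigma_0$. Letting $t\to1$ gives $M(p,q)=M(\sigma_0,\sigma_0)=I$.

The set $\{M=I\}$ is thus open, closed and nonempty in $\Delta_k^2$. So $M\equiv I$ and $R=R^1$.

**Sufficiency.** Restricting, relabeling or splitting a table of the form $e^{u+v}P^\gamma$ gives a rescaling of the $\gamma$th power of the correspondingly modified $P$. Uniqueness of the rescaling gives Requirements 1 and 3. In Requirement 2, both orders yield the rescaling of $P^{\gamma^2}$ with margins $(q,q')$.

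The scaling factors minimize a smooth convex function whose Hessian is nondegenerate modulo $(u,v)\mapsto(u+c,v-c)$. So $R^\gamma$ is smooth.

Write $\theta^R=\int F(f(a))\,da$, where $f(a)$ is the vector of cell probabilities of $O=(G,Z,N,Y)$ given $A=a$. On half of the sample, estimate $f$ with $\mathrm E\|\hat f-f\|_2^2=O(n^{-2s/(2s+d)})$, and project its values onto the compact convex set allowed by the model. To $\int F(\hat f(a))\,da$, add the average over the other half of

$$
\nabla F(\hat f(A))\cdot\{e_O-\hat f(A)\}.
$$

Conditionally on $\hat f$, the bias is $O(\|\hat f-f\|_2^2)$ and the variance is $O(1/n)$. The risk is therefore $O(n^{-1/2})$ when $s\ge d/2$. ∎

### A.6 Proofs of Theorem 2 and Corollary 1

**Theorem 2.** Under exchangeability, a blind rule has $\theta^R=\mathrm E_1[\sum_zK_{Zz}(p_A,q_A)Y(z)]$. This does not involve the choice of $N$.

Conversely, let $R$ be adjustment invariant. Take $A$ constant, and let the potential outcomes be arbitrary functions of a coarsening of $N$. Both adjustment sets are then valid, so $R$ commutes with merging and relabeling columns.

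Fix $p,q$. For a vector $0<x<p$, let $F(x)$ be the first output column of the table with columns $x$ and $p-x$. By merging, a column $x$ has output $F(x)$ in every table with margin $p$. Three-column tables give $F(x+y)=F(x)+F(y)$ whenever $x+y<p$.

A bounded additive function on this box is linear, so $F(x)=xK$. Positivity and preservation of column masses make $K$ stochastic. Thus $R$ is blind.

Now let $R$ be blind and preserve the null, and suppose that it attains $\rho>s/(2s+d)$ at size $(2,2)$. Fix an invertible table $P$ with margin $p$. Then $K(p,q)=(P^\top)^{-1}R(P,q)^\top$ is $C^1$ in $q$ by Lemma A.2, and $K(p,p)=I$. This contradicts Lemma A.5.

Every blind rule is order independent, because the two matrices act on different indices and each depends only on its own margin and target. The maximal coupling meets Requirements 3 and 4 by its formula. Within any subgroup, it multiplies each over-represented level by $q_z/p_z$ and redistributes the excess in proportion to $(q-p)_+$. This is the subgroup's own maximal coupling, so Requirement 1 holds.

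Its off-diagonal flows are $(p_z-q_z)_+(q_{z'}-p_{z'})_+/\sum_i(q_i-p_i)_+$. These are homogeneous of degree one in $q-p$ and Lipschitz on the unit sphere of zero-sum vectors. The rule is thus locally Lipschitz, and plugging in the estimate $\hat f$ of Section A.5 attains $s/(2s+d)$. ∎

**Corollary 1.** (a) A blind rule is order independent. Each map of Lemma A.3 agrees on every finite set with an affine map, so it is affine. The argument of Case 2 gives $R=R^0$.

(b) Equalizing $Z_2$ leaves the law of $(Z_1,N)$ unchanged. If $Z_1$ is equalized first, the final law of $(Z_1,N)$ is therefore the corresponding margin of $R(P_{Z_1,(Z_2,N)},q_1)$.

In the other order, let the target for $Z_2$ tend to a point mass at 1. The subgroup $Z_2=1$ then has mass tending to one, and its table tends to $P_{Z_1,N}$. Its final treatment distribution tends to $q_1$. By Requirement 1 and continuity, the final law of $(Z_1,N)$ tends to $R(P_{Z_1,N},q_1)$.

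So $R$ commutes with dropping $Z_2$ from the covariates. Any merging of columns has this form, once columns are split so that all blocks contain equally many. The proof of Theorem 2 shows that $R$ is blind, and that theorem excludes null preservation. ∎

### A.7 Proof of Theorem 3

Write $\|\cdot\|$ for the $L^2(\mathrm P_1)$ norm and $\varepsilon=\varepsilon_n$. Constants in $\lesssim$ depend only on $C$. By (1), the $L^2(\mathrm P_0)$ and $L^2(\mathrm P_1)$ norms are equivalent on functions of $(Z,A)$.

For an anchored $b(Z,A)$ and any $b'(N,A)$, we have $b'=\int(b+b')\,d\lambda$. Jensen's inequality and Assumption 1 therefore give

$$
\|b\|+\|b'\|\lesssim\|b+b'\|.\tag{11}
$$

**Concentration.** Let $\Xi$ be the product of the six libraries, each enlarged by the true function. Then $\log|\Xi|\lesssim n\varepsilon^2$. Each summand $L_\eta$ in steps 1–4 and in (2) is bounded and Lipschitz in the values of $\eta$.

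Condition on the group labels and apply Bernstein's inequality with a union bound. With probability tending to one,

$$
|(\mathrm P_{gn}-\mathrm E_g)(L_{\eta'}-L_{\eta''})|\lesssim\varepsilon\|\eta'-\eta''\|+\varepsilon^2\quad\text{for all }\eta',\eta''\in\Xi.\tag{12}
$$

We work on this event. The bound is uniform, so it applies to estimated functions.

**Nuisance rates.** In each step, hold the earlier estimates fixed. Let $\delta$ be a candidate's error in $\log r$, $u+v$, $\zeta+\nu$ or $\kappa$, respectively, and let $\delta_u$ be its error in $u$. By (1) and the normal equations, the population objective at the candidate minus its value at the truth is

1. $\mathrm E_1[e^\delta-1-\delta]$;
2. $\mathrm E_1[\omega(e^\delta-1-\delta)]-\mathrm E_0[(\hat r-r)\delta_u]$;
3. $\mathrm E_1[\hat\omega\delta^2]-2\,\mathrm E_1[(\hat\omega-\omega)(Y-\zeta-\nu)\delta]$;
4. $\mathrm E_0[\delta^2]-2\,\mathrm E_0[(\hat\zeta-\zeta)\delta]$.

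Each first term is comparable to $\|\delta\|^2$. If the earlier errors are $O(\varepsilon)$, each second term is $O(\varepsilon\|\delta\|)$, by (11).

Compare the empirical minimizer with the candidate of Assumption 3, using (11) and (12). This gives $\|\hat\delta\|^2\lesssim\varepsilon\|\hat\delta\|+\varepsilon^2$. Induction over the steps and (11) yield $\|\hat\eta-\eta\|\lesssim\varepsilon$.

**Remainder.** Let $\Psi(\hat\eta)$ be (2) with expectations in place of sample averages. By (1),

$$
\Psi(\hat\eta)-\theta=\mathrm E_1[(\hat\omega-\omega)(Y-\hat\zeta-\hat\nu)]+\mathrm E_0[(\hat r-r)(\hat\zeta-\hat\kappa)].\tag{13}
$$

Replacing $\hat\zeta,\hat\nu,\hat\kappa$ by the true functions on the right costs $O(\varepsilon^2)$. The second term then vanishes, since $\mathrm E_0[\zeta-\kappa\mid A]=0$.

For the first term, put $\delta=\log(\hat\omega/\omega)$. This is a function of $(Z,A)$ plus a function of $(N,A)$, so $\mathrm E_1[\omega\delta(Y-\zeta-\nu)]=0$. The first term is thus

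$$
\mathrm E_1[\omega(e^\delta-1-\delta)(Y-\zeta-\nu)]=O(\varepsilon^2).
$$

By (12), the centered sample averages in (2) differ by $O(\varepsilon^2)$ from their values at $\eta$. Replacing the group proportions by their expectations costs $O_P(1/n)$. This proves the expansion.

**Efficiency.** We construct submodels in which (1) remains solvable. Perturb $\mathrm P(G)$, $\mathrm P_1$, $\mathrm P_0(A)$ and $\mathrm P_0(N,Y\mid Z,A)$ by factors $1+t\,(\text{score})$, with arbitrary bounded scores. For bounded $b(Z,A)$, set

$$
u_t=u+tb,\qquad v_t=-\log\mathrm E_{1,t}[e^{u_t}\mid N,A],\qquad \omega_t=e^{u_t+v_t}.
$$

Define $\mathrm P_{0,t}(Z\mid A)$ as the conditional law of $Z$ under $\omega_t\mathrm P_{1,t}$. Then (1) holds at $t$, and all log density ratios are uniformly $O(t)$.

Apply (13) under the law at $t$, with $\eta$ in place of $\hat\eta$. The same two orthogonality relations give $\Psi_t(\eta)-\theta_t=O(t^2)$. Differentiating at zero shows that $\varphi$ is a gradient.

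It remains to check that these scores are dense. Let $\mathrm E^*$ denote expectation under $\omega\mathrm P_1$. The contribution of $b$ to the score of $\mathrm P_0(Z\mid A)$ is

$$
b-\mathrm E^*\big[\mathrm E^*[b\mid N,A]\mid Z,A\big].
$$

This is a bounded self-adjoint operator on functions of $(Z,A)$ in $L^2(\omega\mathrm P_1)$. Its kernel consists of those functions that are also functions of $(N,A)$. By (11), these are exactly the functions of $A$.

Its range is therefore dense in $\{b:\mathrm E_0[b\mid A]=0\}$. The other scores were arbitrary, so the closed tangent space is the whole mean-zero $L^2$ space. Hence $\varphi$ is the efficient influence function. ∎
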